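\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Proposition}[thm]{Proposition}
\newtheorem{Corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[thm]{Definition}
\newtheorem{Example}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\hook}{hook}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{On Fr\"oberg's conjecture and rank loci of catalecticant matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Fr\"oberg's conjecture for general forms of degree at least $d$ up to degree $2d-O(\log^2 d)$, uniformly in the number of variables and in the number of forms. When there are at least $4d-2$ variables we prove it in all degrees smaller than $2d$.
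\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The \textit{Hilbert series} of the quotient of $R=\mathbb C[x_0,\dots,x_n]$, $n\geq1$, by a homogeneous ideal $I$ is $\sum_s\dim(R/I)_s\,t^s$. When $I$ is generated by general forms $f_1,\dots,f_m$ of degrees $d_1,\dots,d_m$, the \textit{expected Hilbert series} is
$$\left[\frac{\prod_{i=1}^m(1-t^{d_i})}{(1-t)^{n+1}}\right]_+,$$
where the brackets mean that the series is cut at its first non-positive coefficient. \textit{Fr\"oberg's conjecture} \cite{Fr85} predicts that the two series coincide. We say that it \textit{holds in degree $s$} if their coefficients of $t^s$ agree. Through Terracini's lemma these coefficients govern the dimensions of several secant varieties, for instance of those parametrizing sums of squares \cite{FOS12}.

The conjecture is known for $m\leq n+2$, as a consequence of \cite{St80}, in two variables \cite{Fr85}, in three variables \cite{An86}, and for forms of the same degree $d\leq9$ in four variables \cite{Wa26}. For an arbitrary number of variables it has been studied one degree at a time. Consider forms of the same degree $d$. M. Hochster and D. Laksov \cite{HL87} settled the degree $d+1$, and M. Aubry \cite{Au95} treated the degree $d+j$ when $d$ is large with respect to $j$ and $n$. In any given degree the conjecture holds for $m$ outside an explicit interval \cite{Ne17}, \cite{BC23}. Recently M. Boij, E. Dannetun and S. Lundqvist \cite{BDL26} settled the degree $d+2$ for $d>2$, and all degrees up to $2d-1$ when $n$ is sufficiently large with respect to $d$.

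The degree $2d$ is a natural threshold, since the Koszul relations first appear there. Below it the conjecture says that general forms have no syzygies as long as they do not generate all the forms of the given degree. The following statement collects Theorem \ref{thm:froberg} and Corollary \ref{cor:full}.

\begin{thm}\label{main}
There is an absolute constant $C>0$ with the following property. Let $I\subseteq\mathbb C[x_0,\dots,x_n]$ be generated by general forms of degrees $d_1,\dots,d_m\geq d$. Then Fr\"oberg's conjecture holds for $I$ in every degree
$$s\leq 2d-C\log^2(2d).$$
If $n+1\geq 4d-2$ then it holds in every degree $s\leq 2d-1$. In both cases, if the expected series has a zero coefficient in the stated range, then the conjecture holds for $I$ in all degrees.
\end{thm}

The first range depends neither on $n$ nor on $m$, and it contains all but $O(\log^2d)$ of the degrees between $d$ and $2d$. As far as we know, the largest degree previously reached for all $n$ and $m$ was $d+2$. Theorem \ref{main} does not prove the whole conjecture. Unless the expected series has already vanished, it says nothing on the degrees $s\geq2d$, nor on the last $C\log^2(2d)$ degrees below $2d$ when $n+1<4d-2$. We have not tried to optimize $C$.

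We deduce Theorem \ref{main} from a bound for catalecticant matrices, Theorem \ref{thm:rank}: the dimension of the locus where such a matrix has rank $a$ is at most linear in $a$, with the smallest possible slope. The main step is to locate the pivots of the matrix with respect to a lexicographic order, and to bound the number of parameters that each pivot can account for.

\subsection*{Organization of the paper}
In Section \ref{sec:transl} we reduce the conjecture to the bound on rank loci, and we give two combinatorial criteria for this bound. In Section \ref{sec:hooks} we verify the first criterion, which covers the main range of $n$. In Section \ref{sec:stable} we verify the second one when $n$ is very large or very small. Section \ref{sec:bounds} contains the proof of Theorem \ref{main}.

\section{A combinatorial translation of Fr\"oberg's conjecture}\label{sec:transl}
Let $M_p$ be the set of monomials of degree $p$ in $x_0,\dots,x_n$, and $r_n(p)=\binom{p+n}{n}$ its cardinality. We set $r_n(p)=0$ for $p<0$. The \textit{density} of $K\subseteq M_p$ is $\dens K=|K|/r_n(p)$. For integers $0\leq j\leq e$ we write
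$$s=j+e,\qquad L_n(j,e)=\frac{r_n(j+e)}{r_n(j)}.$$
The \textit{catalecticant matrix} of $\varphi\in R_s^*$ has rows indexed by $\mu\in M_j$, columns indexed by $\lambda\in M_e$, and entries $\varphi(\mu\lambda)$. We denote by $D_a(j,e)\subseteq R_s^*$ the locus where it has rank exactly $a$.

\begin{Definition}
The pair $(j,e)$ is \textit{$n$-good} if $\dim D_a(j,e)\leq L_n(j,e)\,a$ for all $a$.
\end{Definition}

The slope $L_n(j,e)$ cannot be lowered, since the rank is at most $r_n(j)$ on the whole of $R_s^*$. The link with general forms is given by a standard incidence count.

\begin{Proposition}\label{prop:incidence}
Let $f_1,\dots,f_m$ be general forms of degrees $d_i$, with $s/2\leq d_i\leq s$. If all the pairs $(s-d_i,d_i)$ are $n$-good then
$$\dim\big(R/(f_1,\dots,f_m)\big)_s=\max\Big\{0,\ r_n(s)-\sum_ir_n(s-d_i)\Big\}.$$
\end{Proposition}
\begin{proof}
Let $c$ be the left hand side, and set $z=r_n(s)$, $w_i=r_n(s-d_i)$. Clearly $c\geq z-\sum w_i$, so we may assume $c\geq1$. Let $F=\prod_iR_{d_i}$. The variety
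$$\{(f_1,\dots,f_m,\varphi)\in F\times R_s^*\ :\ \varphi(f_iR_{s-d_i})=0\text{ for all }i\}$$
has dimension at least $\dim F+c$. Stratify $R_s^*$ by the sets $D=\bigcap_iD_{a_i}(s-d_i,d_i)$. The fiber over a point of $D$ has codimension $\sum a_i$ in $F$. Hence $c\leq\dim D-\sum a_i$ for some stratum $D$. By hypothesis $a_i\geq w_i\dim D/z$, and so
$$1\leq c\leq\Big(1-\frac{\sum w_i}{z}\Big)\dim D.$$
Since $\dim D\leq z$, we get $c\leq z-\sum w_i$.
\end{proof}

Order the monomials of a given degree as follows: $\mu\prec\mu'$ if $\mu$ has the larger exponent in the last variable in which the exponents of $\mu$ and $\mu'$ differ. This order is compatible with multiplication. The \textit{hook} of a cell $(\mu,\lambda)\in M_j\times M_e$ is the set
$$\{(\mu,\lambda'):\lambda'\succeq\lambda\}\cup\{(\mu',\lambda):\mu'\succeq\mu\}.$$

\begin{Definition}
A \textit{weighting of type $(n,j,e)$} is a function $\omega:M_j\times M_e\to\mathbb R_{\geq0}$ such that $\sum_{\mu\lambda=\zeta}\omega(\mu,\lambda)=1$ for every $\zeta\in M_s$, and such that every row has total weight $L_n(j,e)$.
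\end{Definition}

\begin{Example}\label{ex:polya}
Denote by $\mu_i$ the exponent of $x_i$ in $\mu$. The \textit{P\'olya weighting} is
$$\omega(\mu,\lambda)=\binom sj^{-1}\prod_{i=0}^n\binom{\mu_i+\lambda_i}{\mu_i}.$$
The first condition is Vandermonde's identity. Each row has weight $\binom{s+n}{e}/\binom sj=L_n(j,e)$, and by symmetry each column has weight $r_n(s)/r_n(e)$. So each hook has weight at most $2L_n(j,e)$. For $j=0$ there is a single row, and all its cells have weight one.
\end{Example}

Our first criterion is the following.

\begin{Proposition}\label{prop:hooks}
Assume that there is a weighting of type $(n,j,e)$ all of whose hooks have weight at most $(1+\eta)L_n(j,e)$, where $\eta\, r_n(j)r_n(s)<1$. Then $(j,e)$ is $n$-good.
\end{Proposition}
\begin{proof}
By Gaussian elimination, a matrix of rank $a$ has a unique set of $a$ cells, its \textit{pivots}, such that the rank of every upper left submatrix is the number of pivots it contains. This is the stratification underlying matrix Schubert varieties \cite{Fu92}. Fix a set of $a$ cells, and let $D\subseteq D_a(j,e)$ be the constructible set of those $\varphi$ whose catalecticant matrix, with rows and columns ordered by $\prec$, has these pivots.

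Let $(\mu,\lambda)$ be a cell that does not lie in the hook of any pivot, and let
$$\begin{pmatrix}X&b\\ c&\varphi(\mu\lambda)\end{pmatrix}$$
be the upper left submatrix ending at $(\mu,\lambda)$. Its last row and its last column contain no pivot, so it has the same rank as $X$. Therefore $b=Xv$ for some $v$, and $\varphi(\mu\lambda)=cv$ for any such $v$. The entries of $X,b,c$ are values of $\varphi$ at monomials preceding $\mu\lambda$. So on $D$ these values determine $\varphi(\mu\lambda)$.

Let $Z\subseteq M_s$ be the set of monomials $\zeta$ such that every cell with $\mu\lambda=\zeta$ lies in the hook of some pivot. By induction along $\prec$ the projection $D\to\mathbb C^Z$ is injective. The cells with $\mu\lambda\in Z$ have total weight $|Z|$, and they are covered by $a\leq r_n(j)$ hooks. Hence
$$\dim D\leq|Z|\leq(1+\eta)L_n(j,e)\,a<L_n(j,e)\,a+\frac1{r_n(j)}.$$
Since $\dim D$ and $L_n(j,e)\,a$ are integer multiples of $1/r_n(j)$, the claim follows.
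\end{proof}

A set $K\subseteq M_p$ is \textit{strongly stable} if $x_i\mu/x_l\in K$ whenever $\mu\in K$, $x_l$ divides $\mu$ and $i<l$. The set $JK$ of products of elements of two strongly stable sets $J,K$ is strongly stable. Our second criterion combines the usual description of tangent spaces to catalecticant loci, see \cite{IK99}, with a monomial degeneration.

\begin{Proposition}\label{prop:stable}
Assume that
\begin{equation}\label{eq:dens}
\dens JK\geq\dens J
\end{equation}
for all strongly stable $J\subseteq M_j$ and $K\subseteq M_e$ with $|M_e\setminus K|\leq|M_j\setminus J|$. Then $(j,e)$ is $n$-good.
\end{Proposition}
\begin{proof}
Let $\varphi\in D_a(j,e)$, and let $U\subseteq R_j$, $V\subseteq R_e$ be the left and right kernels of its catalecticant matrix. Both have codimension $a$. A tangent vector to the variety of matrices of rank $a$ pairs the two kernels to zero. So the tangent space of $D_a(j,e)$ at $\varphi$ annihilates the span $UV\subseteq R_s$ of the products.

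After a general change of coordinates the sets $J,K$ of leading monomials of $U,V$, for a term order with $x_0>\dots>x_n$, are strongly stable \cite[Section 15.9]{Ei95}. Every element of $JK$ is a leading monomial of $UV$. By (\ref{eq:dens}) we get $\dim UV\geq r_n(s)-L_n(j,e)\,a$.
\end{proof}

\section{Weightings with light hooks}\label{sec:hooks}
We will improve the P\'olya weighting one variable at a time. Split $M_j\times M_e$ into blocks $(p,q)$, where $p\leq j$ and $q\leq e$ are the degrees of $\mu$ and $\lambda$ in $x_0,\dots,x_{n-1}$. The order $\prec$ lists the blocks of rows by increasing $p$ and the blocks of columns by increasing $q$. Inside a block it is the order in one variable less. We will put on the block $(p,q)$ a weighting of type $(n-1,p,q)$ multiplied by a coefficient $\pi(p,q)$. We begin by constructing these coefficients.

Fix integers $h\geq1$, $g\geq2h+3$, $n\geq2g^2$, $Q\geq n$ and a real number $0\leq\eta\leq Q^{-2}$, and set $\varepsilon=Q\eta$. Define
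$$\ell(p,q)=\frac{r_{n-1}(p+q)}{r_{n-1}(p)},\qquad \kappa(p,q)=\frac{r_{n-1}(p+q)}{r_{n-1}(p+h)}\ \text{ for }p\geq1,\qquad \kappa(0,q)=1.$$
Set $\eta_0=0$, and $\eta_p=\eta$ for $p\geq1$. To a finitely supported array $\pi:\mathbb N^2\to\mathbb R_{\geq0}$ we attach the following quantities, which are linear in $\pi$:
\begin{align*}
\row_\pi(p)&=\sum_q\pi(p,q)\ell(p,q),\qquad\qquad \col_\pi(q)=\sum_p\pi(p,q)\kappa(p,q),\\
\hook_\pi(p,q)&=\eta_p\,\pi(p,q)\ell(p,q)+\sum_{q'\geq q}\pi(p,q')\ell(p,q')+\sum_{p'>p}\pi(p',q)\kappa(p',q).
\end{align*}
We denote by $E_{p,q}$ the array equal to one at $(p,q)$ and to zero elsewhere. A \textit{state} is a pair $(j,e)$ with $j\geq0$, $e-j\geq g-1$ and $j+e+n\leq Q$. For a state we write
$$L=L(j,e)=L_n(j,e),\qquad \Gamma=\Gamma(j,e)=\frac{r_n(s)}{r_n(j+h-1)},\qquad A=\frac1{s+n}.$$

\begin{Lemma}\label{lem:array}
For every state $(j,e)$ there is an array $\pi=\pi_{j,e}$, supported in $[0,j]\times[0,e]$, such that the following hold for all $p\leq j$ and $q\leq e$.
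\begin{enumerate}[(a)]
\item The entries of $\pi$ with $p+q=\tau$ add up to one for each $0\leq\tau\leq s$, and $\pi(p,q)=0$ unless $p=0$ or $q-p\geq g-2$.
\item $\row_\pi(p)=L$.
\item $\col_\pi(q)\leq\Gamma$.
\item $\hook_\pi(p,q)\leq(1+\eta)L$. If $e-j\geq g$ then also $\hook_\pi(p,q)\leq(1+s\varepsilon\eta)L$.
\item $\pi(p,q)\ell(p,q)\leq\frac34L$ if $2p\geq n$.
\item If $e-j\leq g$ then $\pi^+=\pi+E_{j+1,e}$ satisfies $\col_{\pi^+}(e)\leq\Gamma$ and $\hook_{\pi^+}(p,e)\leq L$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The ratio $\Gamma/L=\prod_{v=1}^{h-1}\frac{j+v}{j+v+n}$ is at most one, does not depend on $e$, and is non-decreasing in $j$. Moreover
\begin{equation}\label{eq:kappa}
\max\{\kappa(j,e),\kappa(j+1,e)\}\leq\frac{r_{n-1}(s)}{r_{n-1}(j+h)}=(j+h)A\Gamma,
\end{equation}
because $e\geq h$, so that $r_{n-1}(p+e)/r_{n-1}(p+h)$ is at least one and non-increasing in $p$.

We argue by induction on $s$. For $j=0$ take $\pi=\sum_{q\leq e}E_{0,q}$. Then (a)--(e) are clear. We have $\hook_\pi(0,e)=nAL$ and $\col_\pi(e)=\kappa(0,e)$, so (f) follows from (\ref{eq:kappa}) and $e\geq2h$.

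Let $j\geq1$. Set $t=\frac{e(s+n-1)}{s(j+n)}$ and
\begin{align*}
P&=E_{j,e}+\tfrac js\,\pi_{j-1,e}+\tfrac es\,\pi_{j,e-1}&&\text{if }e-j\geq g,\\
S&=E_{j,e}+(1-t)\,\pi_{j-1,e}+t\,\pi^+_{j-1,e-1}&&\text{if }e-j\leq g,
\end{align*}
where $\pi^+_{j-1,e-1}=\pi_{j-1,e-1}+E_{j,e-1}$. We define
$$\pi_{j,e}=\begin{cases}P&\text{if }e-j>g,\\ (1-\varepsilon)S+\varepsilon P&\text{if }e-j=g,\\ S&\text{if }e-j=g-1.\end{cases}$$
Direct computations give
\begin{gather}
\ell(j,e)=\tfrac jsL(j-1,e)=(j+n)AL,\qquad \tfrac esL(j,e-1)=t\,\ell(j,e-1)=eAL,\label{eq:id1}\\
(1-t)L(j-1,e)+tL(j-1,e-1)=L,\label{eq:id2}\\
(1-t)L(j-1,e)=\frac{jn+e-s(e-j)}{j}\,AL\leq nAL.\label{eq:id3}
\end{gather}
If $e-j\leq g$ then $s(e-j)\leq(2j+g)g\leq jn$, and hence $t\leq1$. So all the arrays are non-negative. Property (a) is immediate by induction. Property (b) follows from (\ref{eq:id1}) and (\ref{eq:id2}), since $(j+n)A+eA=1$.

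\smallskip
\textit{The last column.} We use (c) and the first bound in (d) for $\pi_{j-1,e}$, together with (\ref{eq:kappa}), (\ref{eq:id1}), (\ref{eq:id3}) and $\eta(j+n)\leq1$. For $p=j$ the value of $\hook(j,e)$ is $(1+\eta)\ell(j,e)$. For all $p\leq j$ we get
\begin{align*}
\col_P(e)&\leq(2j+h+n)A\Gamma\leq\Gamma,&\hook_P(p,e)&\leq(2j+h+n+1)AL\leq L,\\
\col_S(e)&\leq(j+h+n)A\Gamma,&\hook_S(p,e)&\leq(j+h+n+1)AL.
\end{align*}
This proves (c) and (d) for $q=e$. If $e-j\leq g$ then, since $\varepsilon\leq1/Q\leq A$, both $\col_\pi(e)/\Gamma$ and $\hook_\pi(p,e)/L$ are at most $(j+h+n+2)A$. By (\ref{eq:kappa}) the same ratios for $\pi^+$ are at most $(2j+2h+n+2)A$. This is at most one because $e-j\geq2h+2$, and (f) follows.

\smallskip
\textit{The other columns.} Let $q<e$. By (f), the array $\pi^+_{j-1,e-1}$ satisfies (c) and (d) for the state $(j-1,e-1)$ at all $p<j$ and $q<e$. Therefore
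\begin{align*}
\col_P(q)&\leq\tfrac js\Gamma(j-1,e)+\tfrac es\Gamma(j,e-1),\\
\col_S(q)&\leq(1-t)\Gamma(j-1,e)+t\,\Gamma(j-1,e-1).
\end{align*}
Both are at most $\Gamma$ by (\ref{eq:id1}), (\ref{eq:id2}) and the monotonicity of $\Gamma/L$. This proves (c).

We turn to (d). Suppose that the two smaller states occurring in $P$, respectively in $S$, satisfy (d) with a common factor $1+\theta$. Then (\ref{eq:id1}) gives $\hook_P(p,q)\leq(1+\theta)L$ for all $p\leq j$, and (\ref{eq:id2}) gives $\hook_S(p,q)\leq(1+\theta)L$ for $p<j$. In the row $p=j$ we have
$$\hook_S(j,q)=L\ \text{ for }q\leq e-2,\qquad \hook_S(j,e-1)=(1+\eta eA)L.$$
This proves the first bound in (d), and also the second one when $e-j>g$.

Now let $e-j=g$. Both smaller states occurring in $S$ satisfy the second bound in (d). So for $(p,q)\neq(j,e-1)$ we have
$$\hook_\pi(p,q)\leq(1-\varepsilon)\big(1+(s-1)\varepsilon\eta\big)L+\varepsilon(1+\eta)L\leq(1+s\varepsilon\eta)L.$$
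At the remaining position the excess of $S$ is cancelled by $P$. Indeed $\pi_{j,e-1}(j,e-1)=1$ by (a), and hence
\begin{align*}
\hook_P(j,e-1)&=\ell(j,e)+\tfrac es(1+\eta)\ell(j,e-1)\\
&=\Big((j+n)A+(1+\eta)\,eA\,\frac{j+n}{s+n-1}\Big)L\leq\Big(1+eA\Big(\eta-\frac1Q\Big)\Big)L,
\end{align*}
where we used $\frac{j+n}{s+n-1}\leq1-\frac1Q$. Therefore $\hook_\pi(j,e-1)\leq\big(1+eA(\eta-\varepsilon/Q)\big)L=L$.

\smallskip
\textit{Property (e).} For $p<j$ it follows by induction from (\ref{eq:id1}) and (\ref{eq:id2}). Let $p=j\geq n/2$. For $q=e$ we have $\ell(j,e)=(j+n)AL\leq\frac{j+n}{2j+n}L\leq\frac34L$. For $q<e$ the bound for $P$ follows by induction. For $S$ the only other non-zero term is $t\,\ell(j,e-1)=eAL$, which is at most $L/2$ since $e\leq j+g\leq j+n$.
\end{proof}

Keep $Q$ fixed and let the other parameters vary. We denote by $\mathcal W(n,g,h,\eta)$ the following statement.
\begin{quote}
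For all $j\geq0$ and $e\geq j+g$ with $j+e+n\leq Q$ there is a weighting of type $(n,j,e)$ whose columns have weight at most $r_n(j+e)/r_n(j+h)$ and whose hooks have weight at most $(1+\eta)L_n(j,e)$.
\end{quote}
By Example \ref{ex:polya}, $\mathcal W(n,g,h,1)$ holds whenever $g\geq h$.

\begin{Proposition}\label{prop:step}
Let $h\geq1$, $g\geq2h+3$, $Q\geq n\geq2g^2$, and assume $\mathcal W(n-1,g-2,h,\eta)$ for some $\eta\geq0$. Then $\mathcal W(n,g,h-1,\eta')$ holds with $\eta'=\max\{\frac34\eta,2^{-h}\}$. If $\eta\leq Q^{-2}$ then it also holds with $\eta'=Q^2\eta^2$.
\end{Proposition}
\begin{proof}
For $p\geq1$ and $q-p\geq g-2$ let $\omega_{p,q}$ be the weighting of type $(n-1,p,q)$ given by the hypothesis, and let $\omega_{0,q}$ be the P\'olya weighting. Its rows have weight $\ell(p,q)$, its columns have weight at most $\kappa(p,q)$, and its hooks have weight at most $(1+\eta_p)\ell(p,q)$. Given an array $\pi=\pi_{j,e}$ as in Lemma \ref{lem:array}, set
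$$\omega(x_n^{j-p}\mu,\ x_n^{e-q}\lambda)=\pi(p,q)\,\omega_{p,q}(\mu,\lambda),$$
where $\mu,\lambda$ are monomials of degrees $p,q$ in $x_0,\dots,x_{n-1}$. By (a) and (b) this is a weighting of type $(n,j,e)$, and by (c) its columns satisfy the required bound.

The hook of a cell of the block $(p,q)$ consists of a hook of this block, a row of each block $(p,q')$ with $q'>q$, and a column of each block $(p',q)$ with $p'>p$. If $\eta\leq Q^{-2}$ we apply Lemma \ref{lem:array} with this value of $\eta$. The hook then has weight at most $\hook_\pi(p,q)\leq(1+Q^2\eta^2)L$.

For the first claim we apply Lemma \ref{lem:array} with $0$ in place of $\eta$. By (d) the hook has weight at most $L+\pi(p,q)X$, where $X$ is the amount by which the weight of a hook of $\omega_{p,q}$ may exceed $\ell(p,q)$. If $p=0$ then $X=0$. If $2p\geq n$ then $X\leq\eta\,\ell(p,q)$, and (e) gives $\pi(p,q)X\leq\frac34\eta L$. If $0<2p<n$ then $p+h\leq n-1$, and
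$$X\leq\kappa(p,q)=\ell(p,q)\prod_{v=1}^h\frac{p+v}{p+v+n-1}\leq2^{-h}\ell(p,q).$$
In this case (b) gives $\pi(p,q)X\leq2^{-h}L$.
\end{proof}

\begin{thm}\label{thm:middle}
Let $Q\geq j+e+n$ be an integer, and set
$$k_1=\lceil\log_{4/3}(2Q^2)\rceil,\qquad k_2=\lceil\log_2(2Q)\rceil,\qquad k=k_1+k_2.$$
If $n\geq100k^2$ and $e-j\geq6k+1$ then $(j,e)$ is $n$-good.
\end{thm}
\begin{proof}
For $0\leq i\leq k$ set $n_i=n-k+i$, $g_i=4k+1+2i$ and $h_i=2k-i$. For $i\geq1$ we have $g_i\geq2h_{i-1}+3$ and $n_i\geq2g_i^2$. Start from $\mathcal W(n_0,g_0,h_0,1)$. Since $2^{-h_i}\leq(3/4)^{k_1}$ for all $i$, the first part of Proposition \ref{prop:step} gives $\mathcal W(n_i,g_i,h_i,(3/4)^i)$ for $i\leq k_1$. At this point the parameter $\eta$ satisfies $Q^2\eta\leq\frac12$.

Each application of the second part squares $Q^2\eta$. After $k_2$ more steps we get $\mathcal W(n,6k+1,k,\eta)$ with $\eta\leq2^{-2^{k_2}}\leq4^{-Q}$. Since $r_n(j)$ and $r_n(s)$ are smaller than $2^Q$, Proposition \ref{prop:hooks} applies.
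\end{proof}

\section{Products of strongly stable sets}\label{sec:stable}
In this section $J\subseteq M_j$ and $K\subseteq M_e$ are strongly stable sets with $|M_e\setminus K|\leq|M_j\setminus J|=a$. We write $\alpha=a/r_n(j)$ and $\beta=1-\alpha=\dens J$. In proving (\ref{eq:dens}) we may assume $0<\alpha<1$, and in particular $j\geq1$.

\begin{Proposition}\label{prop:variance}
If
$$\frac{2\,r_n(j)}{r_n(e)}\leq\frac{e(n+1)}{s(j+n+1)}$$
then $(j,e)$ is $n$-good. In particular, this is the case when $j<e$ and $n+1\geq2s$.
\end{Proposition}
\begin{proof}
Choose $n$ cut points and $s$ further points independently and uniformly in $[0,1]$. Label each of the latter by $x_i$, where $i$ is the number of cut points to its left. Let $\mu$ be the product of the first $j$ labels, $\lambda$ the product of the other $e$ labels, and $\zeta=\mu\lambda$. By Dirichlet's integral the law of $(\mu,\lambda)$ is the P\'olya weighting divided by $r_n(s)$. So $\mu,\lambda,\zeta$ are uniform on $M_j,M_e,M_s$.

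Given the cut points, $\mu$ and $\lambda$ are independent. By strong stability the conditional probabilities of $\mu\in J$ and of $\lambda\in K$ are non-decreasing in each cut point. Non-decreasing functions of independent variables are non-negatively correlated \cite{Ha60}. Setting $\rho=r_n(j)/r_n(e)$ we get
\begin{equation}\label{eq:harris}
\mathbb P(\mu\in J,\ \lambda\in K)\geq\beta(1-\rho\alpha).
\end{equation}

Next we claim that for every function $f$ on $M_j$
\begin{equation}\label{eq:var}
\Var\mathbb E[f(\mu)\mid\zeta]\leq\vartheta\Var f(\mu),\qquad\text{where }\vartheta=\frac{j(s+n+1)}{s(j+n+1)}.
\end{equation}
This is a classical property of P\'olya's urn, and we recall a proof. Consider the operators
$$Uf(\nu)=\sum_i\nu_if(\nu/x_i),\qquad Vf(\nu)=\sum_i(\nu_i+1)f(x_i\nu).$$
The operator $U/(p+1)$, from functions on $M_p$ to functions on $M_{p+1}$, averages over the deletion of a random factor. So $\mathbb E[f(\mu)\mid\zeta]$ is obtained by applying these operators for $p=j,\dots,s-1$. With respect to the uniform probability measures the adjoint of $U/(p+1)$ is $V/(p+n+1)$, and both preserve constants and means. On functions on $M_p$ we have $VU-UV=2p+n+1$. Since $V$ kills the functions of mean zero on $M_1$, by induction on $p$ the eigenvalues of $VU$ on the functions of mean zero on $M_p$ are at most $p(p+n+2)$. Hence $U/(p+1)$ multiplies the variance by at most $\frac{p(p+n+2)}{(p+1)(p+n+1)}$. The product of these factors is $\vartheta$, and (\ref{eq:var}) follows.

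Let $F=\mathbb P(\mu\in J\mid\zeta)$. By (\ref{eq:harris}) we have $\mathbb E[F\,1_{\zeta\in JK}]\geq\beta(1-\rho\alpha)$, and by (\ref{eq:var}) we have $\mathbb E[F^2]\leq\beta^2+\vartheta\alpha\beta$. The Cauchy--Schwarz inequality yields
$$\dens JK\geq\beta\,\frac{(1-\rho\alpha)^2}{1-(1-\vartheta)\alpha}.$$
The hypothesis reads $2\rho\leq1-\vartheta$. So the right hand side is at least $\beta$, and Proposition \ref{prop:stable} applies. For the last claim note that $j<e$ implies $\rho\leq\frac{j+1}{j+n+1}\leq\frac{e}{j+n+1}$.
\end{proof}

\begin{Lemma}\label{lem:shadow}
For every $T\subseteq M_p$ we have $\dens M_1T\geq\dens T$. If $T$ is strongly stable, then its density among the monomials in which $x_n$ has exponent $i$ is non-increasing in $i$.
\end{Lemma}
\begin{proof}
In the P\'olya weighting on $M_1\times M_p$ the columns indexed by $T$ have total weight $|T|\,r_n(p+1)/r_n(p)$. The products of their cells lie in $M_1T$, so this weight is at most $|M_1T|$. For the second claim write $T=\bigcup_ix_n^iT_i$, where the monomials of $T_i$ do not involve $x_n$. Then $\{x_0,\dots,x_{n-1}\}T_{i+1}\subseteq T_i$, and we apply the first claim in one variable less.
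\end{proof}

When $n$ is small we use the Brunn--Minkowski inequality \cite{Ga02}: for non-empty bounded measurable sets $X,Y\subseteq\mathbb R^n$ with measurable sum, $\vol(X+Y)^{1/n}\geq\vol(X)^{1/n}+\vol(Y)^{1/n}$.

\begin{Proposition}\label{prop:BM}
There is an absolute constant $\delta_0>0$ such that $(j,e)$ is $n$-good whenever $n^2\leq\delta_0j$ and $e-j\geq8n$.
\end{Proposition}
\begin{proof}
We check (\ref{eq:dens}). The set $K^-=\{\lambda\in M_{e-1}:x_n\lambda\in K\}$ is strongly stable, misses at most $a$ monomials, and satisfies $M_1K^-\subseteq K$. By Lemma \ref{lem:shadow} we have $\dens JK\geq\dens JK^-$. So we may assume $e=j+8n$.

Set $\delta=n^2/j$, $L=L_n(j,e)$ and $v_p=p^n/n!$. In what follows the implied constants are absolute, and $\delta$ is small enough. From $r_n(p)=\prod_{i=1}^n\frac{p+i}{i}$ we get
$$v_j\leq r_n(j)\leq \exp(\delta)v_j,\qquad L\leq\frac{v_s}{v_j}\leq\exp(\delta)L,\qquad \frac{v_s}{v_j}\leq2^n\exp(4\delta).$$
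Furthermore, both $r_n(e)/r_n(j)$ and $v_e/v_j$ are equal to $1+8\delta+O(\delta^2)$.

First assume $\alpha\geq\frac12$. Identify a monomial with the vector of the exponents of $x_1,\dots,x_n$. Then $K\subseteq\mathbb N^n$ is closed under decreasing a coordinate. Let $K^\circ=\{\lambda\in\mathbb N^n:\lambda+(1,\dots,1)\in K\}$, so that $K^\circ+\{0,1\}^n\subseteq K$. At most $n\,r_{n-1}(e)\leq\delta\,r_n(e)$ points of $K$ have a zero coordinate. Since $r_n(j)\geq2|J|$ we get
$$|K^\circ|\geq(1-\delta)r_n(e)-a=|J|+\big(7\delta+O(\delta^2)\big)r_n(j)\geq\exp(8\delta)|J|.$$
The sum of $J+[0,1)^n$ and $K^\circ+[0,1)^n$ is contained in $J+K+[0,1)^n$. Hence
$$|JK|\geq\big(|J|^{1/n}+|K^\circ|^{1/n}\big)^n\geq2^n\sqrt{|J|\,|K^\circ|}\geq2^n\exp(4\delta)|J|\geq L|J|,$$
which is (\ref{eq:dens}).

Now assume $\alpha<\frac12$, and set $B=M_s\setminus JK$. We must show that $|B|\leq La$. This time we identify a monomial with the vector of the exponents of $x_0,\dots,x_{n-1}$. Let $\Delta_p=\{y\in\mathbb R^n_{\geq0}:\sum y_i\leq p\}$, which has volume $v_p$, and
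$$X=\{y\in\Delta_j:\lfloor y\rfloor\in J\},\qquad Y=\{y\in\Delta_e:\lfloor y\rfloor\in K\}.$$
Set $\xi=a/v_j$ and $\xi'=a/v_e$, so that $\xi'\leq\xi<\frac23$. Then $\vol X\geq(1-\xi)v_j$ and $\vol Y\geq(1-\xi')v_e$. Since $j\leq e$, the Brunn--Minkowski inequality and the inequality of the means give
$$\frac{\vol(X+Y)}{v_s}\geq(1-\xi)^{j/s}(1-\xi')^{e/s}\geq\sqrt{(1-\xi)(1-\xi')}=1-\xi\big(1-4\delta+O(\delta^2)\big).$$
If $y\in X+Y$, then $\lfloor y\rfloor$ lies in $\Delta_s$ and is coordinatewise at least as large as some point of $J+K$. By strong stability $\lfloor y\rfloor\notin B$. So for each $\zeta\in B$ in which $x_n$ has exponent at least $n$, the cube $\zeta+[0,1)^n$ lies in $\Delta_s\setminus(X+Y)$.

The monomials in which $x_n$ has exponent smaller than $n$ form a fraction at most $n^2/(s+n)\leq\delta/2$ of $M_s$. By Lemma \ref{lem:shadow}, applied to $JK$, they form a fraction at most $\delta/2$ of $B$ as well. Therefore
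$$\Big(1-\frac\delta2\Big)|B|\leq v_s\,\xi\big(1-4\delta+O(\delta^2)\big)\leq La\big(1-3\delta+O(\delta^2)\big),$$
and $|B|\leq La$.
\end{proof}

\section{Bounds for ideals of general forms}\label{sec:bounds}
Together, the results of the last two sections cover all the values of $n$.

\begin{thm}\label{thm:rank}
There is an absolute constant $C>0$ with the following property. Let $0\leq j<e$ and $s=j+e$. If either $e-j\geq C\log^2(s+1)$ or $n+1\geq2s$, then
$$\dim D_a(j,e)\leq\frac{\binom{s+n}{n}}{\binom{j+n}{n}}\,a\qquad\text{for all }a.$$
\end{thm}
\begin{proof}
If $n+1\geq2s$ this is Proposition \ref{prop:variance}. So assume $n<2s$ and $e-j\geq C\log^2(s+1)$. Since $e-j\leq s$, by enlarging $C$ we may assume that $s$ exceeds any given absolute constant. Take $Q=3s$, and let $k=O(\log s)$ be as in Theorem \ref{thm:middle}. For $C$ large enough we have $e-j\geq800k^2$.

If $n\geq100k^2$ we apply Theorem \ref{thm:middle}. If $n<100k^2$ and $n^2\leq\delta_0j$ we apply Proposition \ref{prop:BM}. In the remaining case $j<n^2/\delta_0=O(\log^4s)$. Then for large $s$ we have
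$$\frac{2\,r_n(j)}{r_n(e)}\leq\frac{2(j+1)}{e+1}\leq\frac1{2(j+1)}\leq\frac{e(n+1)}{s(j+n+1)},$$
and Proposition \ref{prop:variance} applies.
\end{proof}

\begin{thm}\label{thm:froberg}
Let $I$ be generated by general forms of degrees $d_1,\dots,d_m\geq d$. Assume that either $s\leq2d-C\log^2(2d)$, or $s\leq2d-1$ and $n+1\geq4d-2$. Then
$$\dim(R/I)_s=\max\Big\{0,\ r_n(s)-\sum_{i=1}^mr_n(s-d_i)\Big\},$$
and Fr\"oberg's conjecture holds for $I$ in degree $s$.
\end{thm}
\begin{proof}
The forms with $d_i>s$ contribute to neither side. For the others, the pair $(j,e)=(s-d_i,d_i)$ satisfies $e-j\geq2d-s>0$. In the first case $e-j\geq C\log^2(s+1)$, and in the second $n+1\geq2s$. So these pairs are $n$-good by Theorem \ref{thm:rank}, and the formula follows from Proposition \ref{prop:incidence}.

For $s<2d$ the coefficient of $t^s$ in $\prod_i(1-t^{d_i})/(1-t)^{n+1}$ is $r_n(s)-\sum_ir_n(s-d_i)$. The ratios $r_n(s-d_i)/r_n(s)$ are non-decreasing in $s$. Hence, once this coefficient is non-positive, it remains so up to degree $2d-1$. Therefore the formula gives the coefficient of the expected series.
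\end{proof}

\begin{Corollary}\label{cor:full}
If $\sum_ir_n(s-d_i)\geq r_n(s)$ for some $s\geq0$ as in Theorem \ref{thm:froberg}, then $R/I$ has the expected Hilbert series. In particular, Fr\"oberg's conjecture holds in all degrees for
$$m\geq\binom{s+n}{n}\Big/\binom{s-d+n}{n}$$
general forms of degree $d$, where $s$ is any integer with $d\leq s\leq2d-C\log^2(2d)$. If $n+1\geq4d-2$ one may take $s=2d-1$.
\end{Corollary}
\begin{proof}
By Theorem \ref{thm:froberg} the two series agree up to degree $s$, and $I_s=R_s$. So both series vanish from degree $s$ on.
\end{proof}

\end{document}
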